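\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\subs}[1]{\medskip\refstepcounter{equation}\noindent{\bf(\theequation)\quad #1.}\ }

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\ce}{\mathfrak c}
\newcommand{\h}{\mathfrak h}
\newcommand{\ut}{\mathfrak u}
\newcommand{\n}{\mathfrak n_{\mathfrak g}}
\newcommand{\AD}{\mathfrak{Ad}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\HW}{\widehat W}
\newcommand{\HP}{\widehat\Pi}
\newcommand{\ap}{\alpha}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\wmin}{w_{\min,\ce}}
\newcommand{\wmax}{w_{\max,\ce}}

\begin{document}
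\title{Normalizers of ad-nilpotent ideals via the loop algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
Throughout, $\be=\h\oplus\ut$ is a Borel subalgebra of a complex simple Lie
algebra $\g$, with Cartan subalgebra $\h$, nilradical $\ut$, and simple roots $\Pi$.
The ideals of $\be$ lying in $\ut$ are known as {\sf ad}-{\it nilpotent ideals}.
The normalizer $\n(\ce)$ of such an ideal $\ce$ is a standard parabolic
subalgebra, so it is specified by the list of those $\ap\in\Pi$ for which it
contains $\g_{-\ap}$.

Panyushev \cite{P} showed how to read this list from four objects attached to $\ce$.
These are the sum $|\ce|$ of the roots of $\ce$, the dominant region $R_\ce$ of
the Shi arrangement \cite{Shi}, the element $\wmin$ of the affine Weyl
group introduced by Cellini and Papi \cite{CP1}, and, when $\ce\subset[\ut,\ut]$,
Sommers' element $\wmax$ \cite{So}. The purpose of this note is to give a simpler
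proof of his result.

\begin{main}[{\cite[2.4, 2.8, 2.9, 3.4]{P}}]
Let $\ce$ be an {\sf ad}-nilpotent ideal and $\ap\in\Pi$. Then $(|\ce|,\ap)\ge0$,
and the following are equivalent:
\begin{itemize}
\item[\sf(a)] $\g_{-\ap}\subset\n(\ce)$;
\item[\sf(b)] $(|\ce|,\ap)=0$;
\item[\sf(c)] the hyperplane orthogonal to $\ap$ is a wall of $R_\ce$;
\item[\sf(d)] $\wmin(\ap)$ is an affine simple root.
\end{itemize}
If $\ce\subset[\ut,\ut]$, they are also equivalent to
\begin{itemize}
\item[\sf(e)] $\wmax(\ap)$ is an affine simple root.
\end{itemize}
\end{main}

In \cite{P}, conditions {\sf(d)} and {\sf(e)} are treated by summing the
inversions of $\wmin$ and $\wmax$ and comparing the sums with the affine Weyl vector.
This needs the explicit inversion sets found in \cite{CP1} and \cite{So}, and
{\sf(e)} needs a further induction along an auxiliary chain of ideals.
Condition {\sf(c)} is then derived from {\sf(d)} by the geometry of alcoves.
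Righi \cite[Theorem 3.3]{R} gave another short derivation of {\sf(d)}, using the
weak order. It also starts from the inversion set of \cite{CP1}, and it concerns only
the minimal element.

We use no inversion sets, lengths or alcoves in proving the theorem.
For either of the two elements $w$, the roots that $w$ makes positive span a graded
subalgebra $L$ of the loop algebra $\g[t,t^{-1}]$. Its components of degrees
$-1,0,1$ are $\ce,\ut,\ce^\perp$, where $\perp$ refers to the Killing form.
A few lines with the Jacobi identity give
\[
 [L,L]_0=[\ut,\ut]+[\ce,\ce^\perp]=[\ut,\ut]+\n(\ce)^\perp .
\]
The space $\g_\ap$ is missing from the left side exactly when $w(\ap)$ is simple,
and from the right side exactly when {\sf(a)} holds. This one identity settles
{\sf(d)} and {\sf(e)} in both directions; the two cases differ only in the
sign of the grading. Conditions {\sf(b)} and {\sf(c)} need no affine
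Weyl group, since each says that the reflection $s_\ap$ permutes the roots of $\ce$.

In the last section we deduce Panyushev's formulas for the number of ideals with
normalizer $\be$. A symmetry of the fundamental alcove replaces the case-by-case
step \cite[Theorem 4.4]{P}. The results of \cite{P} on particular series of Lie
algebras are not considered here.

\section{Notation and definitions}

\subs{Roots}
Let $\Delta\supset\Delta^+\supset\Pi=\{\ap_1,\dots,\ap_n\}$ be the roots, positive
roots and simple roots. They span a Euclidean space $V$, on which the Weyl group
$W$ acts. We write $Q^\vee\subset P^\vee\subset V$ for the coroot and coweight
lattices, and $\theta=\sum_{i=1}^n c_i\ap_i$ for the highest root; also, $c_0=1$.
Put $H_{\gamma,k}=\{x\in V\mid (x,\gamma)=k\}$.

An {\it affine root\/} is an element $\beta=\mu+k\delta$ of $V\oplus\mathbb R\delta$
with $\mu\in\Delta$ and $k\in\mathbb Z$. We call $k$ its {\it level}, and write
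$\beta>0$ if $k>0$ or $\beta\in\Delta^+$, and $\beta<0$ otherwise. The affine simple roots form the set
$\HP=\{\ap_0,\dots,\ap_n\}$, where $\ap_0=\delta-\theta$. The affine Weyl group
$\HW=W\ltimes Q^\vee$ acts linearly and fixes $\delta$, with $r\in Q^\vee$ acting by
\[
 \tau_r(\mu+k\delta)=\mu+\bigl(k-(\mu,r)\bigr)\delta .
\]

\subs{Objects attached to an ideal}
Let $\AD$ be the set of {\sf ad}-nilpotent ideals, and $\AD_0$ the set of those lying
in $[\ut,\ut]$. For $\ce\in\AD$, write $\ce=\bigoplus_{\gamma\in I_\ce}\g_\gamma$ and
$|\ce|=\sum_{\gamma\in I_\ce}\gamma$. The region of $\ce$ is
\[
 R_\ce=\{x\in V\mid (x,\gamma)>1 \text{ for }\gamma\in I_\ce,\quad
 0<(x,\gamma)<1\text{ for }\gamma\in\Delta^+\setminus I_\ce\}.
\]
It is non-empty by \cite[Theorem 1.4]{Shi}. Consider these conditions on $w\in\HW$:
\begin{itemize}
\item[\sf(dom)] $w(\gamma)>0$ for every $\gamma\in\Delta^+$;
\item[$(\Diamond)$] $I_\ce=\{\gamma\in\Delta^+\mid w(\delta-\gamma)<0\}$;
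\item[\sf(min)] every root in $w^{-1}(\HP)$ has level $\ge-1$;
\item[\sf(max)] every root in $w^{-1}(\HP)$ has level $\le1$.
\end{itemize}
As in \cite{P}, $\wmin$ is the unique element satisfying {\sf(dom)}, $(\Diamond)$
and {\sf(min)}, see \cite{CP1}. For $\ce\in\AD_0$, $\wmax$ is the unique element
satisfying {\sf(dom)}, $(\Diamond)$ and {\sf(max)}, see \cite{So}.
These citations give meaning to the objects in the theorem. Its proof uses
nothing else about them.

\subs{The loop algebra}
Grade $\hg=\g[t,t^{-1}]$ by powers of $t$, and set $\hg_{\mu+k\delta}=t^k\g_\mu$.
For $w\in\HW$, define the graded subspace
\[
 L(w)=t\,\h[t]\ \oplus\bigoplus_{w(\beta)>0}\hg_\beta .
\]
The next fact is standard, cf.\ \cite[Chapter 7]{Kac}. We include its proof.

\begin{lem}\label{loop}
$L=L(w)$ is the subalgebra generated by the spaces $\hg_\beta$ with
$w(\beta)\in\HP$. For an affine root $\beta$ with $w(\beta)>0$, one has
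$\hg_\beta\not\subset[L,L]$ if and only if $w(\beta)\in\HP$.
\end{lem}

\begin{proof}
Each $w$ lifts to an automorphism of $\hg$ that takes $\hg_\beta$ to
$\hg_{w(\beta)}$ and preserves every $t^k\h$. For $w\in W$, extend a lift to $\g$;
for $w=\tau_r$, multiply $t^k\g_\mu$ by $t^{-(\mu,r)}$ and fix $t^k\h$.
So we may take $w=1$, and then $L=\ut\oplus t\,\g[t]$.

The spaces $\g_{\ap_1},\dots,\g_{\ap_n}$ generate $\ut$. The space
$\hg_{\ap_0}=t\g_{-\theta}$ generates the $\ut$-module $t\g$, and $t\g$ generates
$t\,\g[t]$ because $[\g,\g]=\g$. This proves the first claim, and shows that the
other root spaces of $L$ lie in $[L,L]$. The generators do not, since $\HP$ is
linearly independent.
\end{proof}

\section{The weight, the minimal element and the maximal element}

\noindent
In this section and the next, we fix $\ce\in\AD$ and $\ap\in\Pi$, and abbreviate
$I=I_\ce$ and $s=s_\ap$. We begin with the elementary part of the theorem. The
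condition $s(I)=I$ used here also appears in \cite[Theorem 3.3]{R}.

\begin{thm}\label{weight}
We have $(|\ce|,\ap)\ge0$, and
\[
 \g_{-\ap}\subset\n(\ce)\iff s(I)=I\iff(|\ce|,\ap)=0 .
\]
\end{thm}

\begin{proof}
Let $e_\pm\in\g_{\pm\ap}$ belong to an $\mathfrak{sl}_2$-triple. The automorphism
$\sigma=e^{\ad e_+}e^{-\ad e_-}e^{\ad e_+}$ takes $\g_\mu$ to $\g_{s(\mu)}$.
If $e_-$ normalizes $\ce$, then $\sigma(\ce)=\ce$. If $\sigma(\ce)=\ce$, then
$\n(\ce)$ contains $\sigma(\g_\ap)=\g_{-\ap}$. This is the first equivalence.

The sum of the roots in $I\cap s(I)$ is fixed by $s$, so
$(|\ce|,\ap)=\sum_{\gamma\in I\setminus s(I)}(\gamma,\ap)$. Every term here is
positive: if $\gamma\in I$ and $m=-(\gamma,\ap^\vee)\ge0$, then
$\g_{s(\gamma)}=(\ad e_+)^m\g_\gamma\subset\ce$, so $\gamma\in s(I)$.
The remaining claims follow.
\end{proof}

The key to {\sf(d)} and {\sf(e)} is a statement about arbitrary graded Lie algebras.
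The first half of its proof is a familiar type of argument for Lie algebras generated
by their local part, cf.\ \cite{Kac68}.

\begin{lem}\label{graded}
Let $L=\bigoplus_{k\in\mathbb Z}L_k$ be a graded Lie algebra that is generated in
degrees $\ge-1$, or is generated in degrees $\le1$. Then
\[
 [L,L]_0=[L_0,L_0]+[L_{-1},L_1].
\]
\end{lem}

\begin{proof}
Reversing the grading if necessary, we assume the first alternative.
Let $M$ be the subalgebra generated by $L_{-1}$, and let $K$ be the subalgebra
$\bigoplus_{k\ge0}L_k$. Since $[L_{-1},K]\subset L_{-1}+K$, the space $M+K$ is stable
under $\ad L_{-1}$, hence under $\ad M$. It is therefore a subalgebra. It
contains the generators, so $L=M+K$.

By the identity $[[x,y],z]=[x,[y,z]]-[y,[x,z]]$, the elements $x$ with
$[x,L]\subset[L_{-1},L]$ form a subalgebra. This subalgebra contains $L_{-1}$, and
hence $M$. Thus $[L,L]=[K,K]+[L_{-1},L]$. Now take the components of degree $0$.
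\end{proof}

\begin{thm}\label{minmax}
Let $w=\wmin$, or let $\ce\in\AD_0$ and $w=\wmax$. Then
\[
 w(\ap)\in\HP\iff\g_{-\ap}\subset\n(\ce).
\]
\end{thm}

\begin{proof}
Put $L=L(w)$. For $\gamma\in\Delta^+$, the roots $w(\gamma)$ and
$w(\delta+\gamma)=\delta+w(\gamma)$ are positive by {\sf(dom)}, while $(\Diamond)$ gives the
sign of $w(\delta-\gamma)$. Up to sign, this covers all roots of levels $0,\pm1$. As
$\ce^\perp=\be\oplus\bigoplus_{\gamma\in\Delta^+\setminus I}\g_{-\gamma}$, we find
\[
 L_{-1}=t^{-1}\ce,\qquad L_0=\ut,\qquad L_1=t\,\ce^\perp .
\]
The Killing form $\kappa$ satisfies
$\kappa([x,\ce],\ce^\perp)=\kappa(x,[\ce,\ce^\perp])$, and so
$[\ce,\ce^\perp]=\n(\ce)^\perp$. By Lemma~\ref{loop}, condition {\sf(min)} makes $L$ generated in degrees
$\ge-1$, and {\sf(max)} makes it generated in degrees $\le1$. In both cases
Lemma~\ref{graded} gives
\[
 [L,L]_0=[\ut,\ut]+\n(\ce)^\perp .
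\]
Both summands are $\h$-stable, and $\ap$ is not a weight of $[\ut,\ut]$.
Using Lemma~\ref{loop} again, we obtain
\[
 w(\ap)\in\HP\iff\g_\ap\not\subset[L,L]_0\iff\g_\ap\not\subset\n(\ce)^\perp
 \iff\g_{-\ap}\subset\n(\ce).\qedhere
\]
\end{proof}

\begin{rmk}
The inversion sets, which are the input of the earlier proofs, come out as a by-product.
For a subspace $E\subset\g$, put $E^1=E$ and $E^{k+1}=[E,E^k]$.
For $w=\wmin$, the equality $L=M+K$ says that $L_{-k}=t^{-k}\ce^k$ for $k\ge1$.
In other words, $w(k\delta-\gamma)<0$ if and only if $\g_\gamma\subset\ce^k$, which is
the formula of \cite{CP1}. For $w=\wmax$, it says that $L_k=t^k(\ce^\perp)^k$, so
$w(k\delta-\gamma)<0$ if and only if $\g_{-\gamma}\not\subset(\ce^\perp)^k$.
\end{rmk}

\begin{ex}
Take $\g$ of type $\mathbf G_2$, with $\theta=3\ap_1+2\ap_2$, and
$I=\{2\ap_1+\ap_2,\,3\ap_1+\ap_2,\,\theta\}$, as in \cite[2.12(4)]{P}.
Write $s_i\in\HW$ for the reflection in $\ap_i$.
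The following three elements satisfy {\sf(dom)} and $(\Diamond)$:
\[
\begin{array}{l|ccc}
 w & w^{-1}(\ap_0) & w^{-1}(\ap_1) & w^{-1}(\ap_2)\\ \hline
 s_1s_2s_0=\wmin & \ap_2 & 2\ap_1+\ap_2-\delta & 2\delta-\theta\\
 s_2s_1s_2s_0 & 2\delta-3\ap_1-\ap_2 & \delta-\ap_1-\ap_2 & \theta-2\delta\\
 s_0s_2s_1s_2s_0=\wmax & 3\ap_1+\ap_2-2\delta & \delta-\ap_1-\ap_2 & \ap_2
\end{array}
\]
The first and last rows each show that $\n(\ce)=\be\oplus\g_{-\ap_2}$. In the middle
row, $L(w)$ has generators in both degrees $2$ and $-2$, and their bracket spans
$\g_{\ap_2}$. So the one-sided bound on the degrees cannot be omitted.
\end{ex}

\section{The walls of the Shi region}

\noindent
In view of Theorem~\ref{weight}, the next statement deals with {\sf(c)} and
finishes the proof of the theorem in the introduction.

\begin{thm}\label{wall}
The hyperplane $H=H_{\ap,0}$ is a wall of $R_\ce$ if and only if $s(I)=I$.
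\end{thm}

\begin{proof}
Since $R_\ce$ lies on one side of $H$, being a wall means that
$\overline{R_\ce}\cap H$ has non-empty interior in $H$. If this holds, choose
$y\in\overline{R_\ce}\cap H$ outside all the hyperplanes $H_{\gamma,1}$. Then
$I=\{\gamma\in\Delta\mid(y,\gamma)>1\}$ and $s(y)=y$, so $s(I)=I$.

Conversely, let $s(I)=I$. Then $\ap\notin I$, and $s$ also permutes
$\Delta^+\setminus(I\cup\{\ap\})$. In the definition of $R_\ce$, replace the
condition $0<(x,\ap)<1$ by $-1<(x,\ap)<1$. The result is an $s$-stable open convex
set $U$ with $R_\ce=\{x\in U\mid(x,\ap)>0\}$. For $x\in R_\ce$, it contains the point
$\frac12(x+s(x))\in H$. Hence $U\cap H$ is a non-empty open subset of $H$, and it lies in
$\overline{R_\ce}$.
\end{proof}

\section{On the number of ideals with normalizer $\be$}

\noindent
For $y\in V$, put $k_0(y)=1-(y,\theta)$ and $k_i(y)=(y,\ap_i)$ for $1\le i\le n$. These
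coordinates identify $P^\vee$ with the set of integer solutions of
$\sum_{i=0}^nc_ik_i=1$. Write $w\in\HW$ as $\tau_zv$, with $z=z(w)\in Q^\vee$ and
$v\in W$. Then $w^{-1}(\ap_i)$ has level $k_i(z)$.

We use the parametrizations of Cellini--Papi \cite[Proposition 3]{CP2} and Sommers
\cite[Section 5]{So}, with signs as in \cite{P}. They state that
$\ce\mapsto z(\wmin)$ and $\ce\mapsto z(\wmax)$ are bijections
\begin{equation}\label{bij}
\begin{aligned}
 \AD&\longrightarrow\{z\in Q^\vee\mid k_i(z)\ge-1\text{ for }0\le i\le n\},\\
 \AD_0&\longrightarrow\{z\in Q^\vee\mid k_i(z)\le1\text{ for }0\le i\le n\}.
\end{aligned}
\end{equation}
Let $\srk\n(\ce)$ denote the number of $\ap\in\Pi$ with $\g_{-\ap}\subset\n(\ce)$.

\begin{thm}[{\cite[3.12, 3.14]{P}}]\label{rank}
For $w$ as in Theorem~\ref{minmax}, $\srk\n(\ce)$ is the number of indices $i$
with $k_i(z(w))=0$. In particular, $\n(\ce)=\be$ exactly when no coordinate of
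$z(w)$ vanishes.
\end{thm}

\begin{proof}
By Theorem~\ref{minmax}, $\srk\n(\ce)=\#(\Pi\cap w^{-1}(\HP))$. It remains to see that a
root $\beta\in w^{-1}(\HP)$ of level $0$ belongs to $\Pi$. This holds because, by Lemma~\ref{loop},
$\g_\beta$ lies in $L(w)_0=\ut$ but not in $[\ut,\ut]$.
\end{proof}

To pass from $Q^\vee$ to $P^\vee$, we use the symmetries of the fundamental
alcove $\mathcal A=\{y\mid k_i(y)>0\text{ for all }i\}$. They go back to Iwahori and
Matsumoto \cite{IM}, and play a related role in \cite[Lemma 1]{CP2}.

\begin{lem}\label{coset}
For each $\xi\in P^\vee$, there is a bijection $Q^\vee\to\xi+Q^\vee$ given by a
permutation of the coordinates $k_0,\dots,k_n$.
\end{lem}

\begin{proof}
Regard the affine root $\mu+k\delta$ as the function $y\mapsto(y,\mu)+k$, so that
$\ap_i$ becomes $k_i$. The group $W\ltimes P^\vee$ of affine transformations of $V$
permutes these functions. Hence $\mathcal A+\xi$ is an alcove, and some
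$u\in W\ltimes Q^\vee$ takes it to $\mathcal A$ \cite[4.3]{Hu}.
The map $g(y)=u(y+\xi)$ preserves $\mathcal A$. It therefore permutes $k_0,\dots,k_n$,
which are the only affine roots that are positive on $\mathcal A$ and vanish on one of its walls.
Finally, $s_\mu(y)-y=-(y,\mu)\mu^\vee$ shows that $W$ acts trivially on
$P^\vee/Q^\vee$. Thus $g(Q^\vee)=\xi+Q^\vee$.
\end{proof}

Put $f=[P^\vee:Q^\vee]$; it is well known that $f=\#\{i\mid 0\le i\le n,\ c_i=1\}$.
We write $[x^a]$ for the coefficient of $x^a$ in a Laurent series.

\begin{thm}\label{count}
Let $\displaystyle F=\prod_{i=0}^n\Bigl(\frac{x^{-c_i}}{1-x^{c_i}}-1+q\Bigr)$. Then
\[
 \sum_{\ce\in\AD}q^{\srk\n(\ce)}=\frac1f\,[x]F,\qquad
 \sum_{\ce\in\AD_0}q^{\srk\n(\ce)}=\frac1f\,[x^{-1}]F .
\]
\end{thm}

\begin{proof}
Give $y\in P^\vee$ the weight $q^{\#\{i\,\mid\,k_i(y)=0\}}$. The $i$-th factor of $F$ is
$x^{-c_i}+q+x^{c_i}+x^{2c_i}+\cdots$. So $[x]F$ is the total weight of the points with
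all $k_i\ge-1$. Changing the signs of the $k_i$, we see that $[x^{-1}]F$ is the total weight of the
points with all $k_i\le1$. By Lemma~\ref{coset}, the $f$ cosets of $Q^\vee$ contribute
equally to each total. Now apply \eqref{bij} and Theorem~\ref{rank}.
\end{proof}

At $q=0$ these are the formulas \cite[(4.5), (4.6)]{P} for the numbers of ideals
in $\AD$ and in $\AD_0$ with normalizer $\be$.

\end{document}
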